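\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title[Hodge degrees and nodal fibers]{Hodge degrees and nodal fibers in families of covers of $\mathbb{P}^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent\textsc{Proof:} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Consider a complete one-parameter family of genus $g$, degree $d$ stable maps to $\P^1$ which contains a general cover. Let $\lambda$ be its Hodge degree and $h$ the degree of its branch morphism. For large $d$ and $g\ge d^{4/3}\log d$, we prove that the members which are finite over $\P^1$ have at most
$C\lambda/(\log d)^2+64\,gh/d^{4/3}$
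nonseparating nodes in total. The proof compares Weil-Petersson volumes of Hurwitz loci in different genera. An Appendix, which can be read independently, extends Mirzakhani's exponential bound on volumes to arbitrary subvarieties of $M_{g,n}$.
\end{abstract}
\maketitle

\section{Introduction}

The slope problem for Hurwitz spaces asks how many singular fibers a complete family of degree $d$ covers of $\P^1$ can have, in terms of the degree of its Hodge bundle, if the family contains a general cover. The question goes back to Cornalba and Harris \cite{CH} and to Harris and Morrison \cite{HMo}. As the genus grows, the sharp ratios tend to
\[
8,\quad 7,\quad \tfrac{13}{2},\quad \tfrac{31}{5}
\]
for $d=2,3,4,5$ (along suitable congruence classes of genera), see \cite{CH,Stankova,DP,Patel}. These results use explicit equations for covers of low degree. No such equations are available for large $d$.

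The boundary of the Hurwitz space is available in every degree. In their proof of the genus 0 Crepant Resolution Conjecture for $[\mathbb{C}^2/\mathbb{Z}_3]$, Bryan, Graber, and Pandharipande \cite{BGP} evaluate Hodge integrals in degree 3 by breaking the target line. We use the same degenerations in large degree to obtain inequalities between tautological integrals. The inequalities force the existence of sections vanishing to high order along the nodal covers, and so bound the number of nodes in a family.

\subsection{Notation}
Let $H_{g,d}$ be the Hurwitz space of connected, simply branched, genus $g$, degree $d$ covers of the parameterized line. It is irreducible of dimension
\[
b=2g+2d-2.
\]
By a \emph{family} we mean a family of stable maps
\[
\pi:S\to B,\qquad f:S\to\P^1
\]
over a smooth connected complex projective curve, with general member in $H_{g,d}$. We attach three numbers to a family:
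\begin{enumerate}
\item[(i)] $\lambda$ is the degree of the Hodge bundle $\pi_*\omega_\pi$.
\item[(ii)] $h$ is the degree of the branch morphism $B\to \operatorname{Sym}^b\P^1=\P^b$, see \cite{FP}.
\item[(iii)] $\delta_0$ is the number of nonseparating nodes in those fibers on which $f$ is finite. A node with local equation $uv=\tau^e$ is counted $e$ times.
\end{enumerate}
If all fibers are irreducible, $\delta_0$ is the usual boundary degree and $\delta_0/\lambda$ is the slope. The letters $C$ and $c$ in inequalities denote positive absolute constants, which may change from line to line.

\subsection{Results}

\begin{thm}\label{thm: main}
There are absolute constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, and let $g$ and $\varepsilon$ satisfy
\[
d^{-1/3}\le\varepsilon\le 1,\qquad \varepsilon g\ge d\log d.
\]
Then there is a dense open set $U\subset H_{g,d}$ such that every family with a member in $U$ satisfies
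\[
\delta_0\ \le\ \frac{C}{(\log d)^2}\,\lambda+64\,\varepsilon\,\frac{gh}{d}.
\]
\end{thm}

We call such families \emph{sweeping}. The two terms are comparable when $\varepsilon=(\log d)^{-2}$ and $\lambda$ is as large as possible, since $\lambda\le 4gh/d$ always holds. The classical inequality $\delta_0\le12\lambda$ therefore gives only $\delta_0\le Cgh/d$.

\begin{cor}\label{cor: collisions}
For large $d$ and all $g\ge d(\log d)^3$, a sweeping family satisfies
\[
\delta_0\le \frac{C}{(\log d)^2}\cdot\frac{gh}{d}.
\]
\end{cor}

The branch points in a family collide $(2b-2)h$ times. By the Corollary, $\delta_0$ is at most $C/(d\log^2d)$ times the number of collisions.

If $f$ is finite on every fiber, the cover $S\to B\times\P^1$ has a Tschirnhausen bundle $E$ of rank $d-1$. Let
\[
\mu=c_2(E)-\frac{d-2}{2(d-1)}\,c_1(E)^2.
\]
When $d-1$ divides $g$, this is the degree of the Maroni divisor.

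\begin{cor}\label{cor: slope}
Let $d$ be large and $g\ge d^{4/3}\log d$.
\begin{enumerate}
\item[(i)] A sweeping family with $gh\le d^{5/4}\lambda$ satisfies $\delta_0\le C\lambda/(\log d)^2$.
\item[(ii)] A sweeping family which is finite on every fiber satisfies
\[
\delta_0\le \frac{C}{(\log d)^2}\,\lambda+\frac{128}{d^{1/3}}\,\mu .
\]
\end{enumerate}
\end{cor}

The exponent 2 comes from a general inequality on the moduli space of curves. Let $\kappa$ be the Arbarello-Cornalba class $\kappa_1$ on $\M_{g,n}$.

\begin{thm}\label{thm: sinh}
There is an absolute constant $C$ with the following property. For every $m$-dimensional subvariety $Z\subset\M_{g,n}$ meeting $M_{g,n}$, every set $I$ of markings, and every $N\ge0$,
\[
\int_Z\Big(\kappa+N\sum_{i\in I}\psi_i\Big)^m\ \le\ e^{C|I|\sqrt N}\int_Z\kappa^m .
\]
\end{thm}

For $Z=\M_{g,n}$, the left side is proportional to the volume of a moduli space of bordered surfaces. The inequality is then known with the sharp constant, as a consequence of Mirzakhani's recursion (see \cite[Section 3]{MP}). That recursion does not apply to a subvariety. We prove Theorem \ref{thm: sinh} in the Appendix by a pointwise estimate of curvature forms.

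\subsection{Method}
We count sections of $m\kappa$ in genus $g+k$ by taking leading coefficients at $k$ successive nodes. Raising the genus by one multiplies the volume of a Hurwitz locus by at least about $d^2$. A node, by contrast, is a pair of points in a fiber and contributes only about $d/\varepsilon^2$. The difference must be made up by orders of vanishing, and by Theorem \ref{thm: sinh} order $Nm$ contributes at most $e^{C\sqrt N}$ per node.

Producing forms of small slope by a dimension count is the method of Tai \cite{Tai} for Siegel modular forms. Successive leading coefficients are Okounkov's flag valuations \cite{LM}. The count is modeled on first moment estimates for short geodesics on random surfaces \cite{GPY,MP}.

\subsection{What remains open}
Theorem \ref{thm: main} falls short of the bound $C/(\log d)^2$ for the slope of \emph{every} sweeping family of $d$-gonal curves. We have not removed the term involving $h$. We also do not count separating nodes, or nodes in fibers with a contracted component. We expect the exponent 2 to be the right one, but prove no lower bound here.

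\section{Volumes of loci in $\M_{g,n}$}

We use the following standard facts, see \cite{ACG}. The class $\kappa$ is ample and the classes $\psi_i$ are nef. Both pull back to the corresponding classes under gluing maps, $\kappa$ being summed over the factors. For the forgetful map $\rho:\M_{g,n+1}\to\M_{g,n}$,
\begin{equation}\label{eqn: forget}
\kappa=\rho^*\kappa+\psi_{n+1},\qquad \rho_*\psi_{n+1}=2g-2+n,\qquad \rho_*\psi_{n+1}^2=\kappa,
\end{equation}
and $\psi_i-\rho^*\psi_i$ is an effective boundary divisor for $i\le n$.

A \emph{locus} is a reduced closed substack $Z\subset\M_{g,n}$ of pure dimension $m$, each component of which meets $M_{g,n}$. We write
\[
v(Z,L)=\frac1{m!}\int_ZL^m,\qquad v(Z)=v(Z,\kappa).
\]
Take $N=1$ in Theorem \ref{thm: sinh}. All terms of the binomial expansion are nonnegative, so
\begin{equation}\label{eqn: trace}
\frac{1}{(m-1)!}\int_Z\psi_i\,\kappa^{m-1}\le C\,v(Z).
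\end{equation}

\begin{lemma}\label{lem: curve}
Let $Z\subset\M_{g,n}$ be an irreducible locus and let $\chi=2g-2+n$. Then $v(\rho^{-1}Z)\le5\chi\, v(Z)$.
\end{lemma}
\pf The numbers
\[
a_j=\int_{\rho^{-1}Z}\psi_{n+1}^{j+1}(\rho^*\kappa)^{m-j},\qquad 0\le j\le m,
\]
are mixed intersection numbers of two nef classes, so they satisfy the Khovanskii-Teissier inequalities \cite[Section 1.6]{Laz}. By \eqref{eqn: forget}, $a_0=\chi\int_Z\kappa^m$ and $a_1=\int_Z\kappa^m$. Hence $a_j\le\chi^{1-j}\int_Z\kappa^m$. Since $m\le3\chi/2$,
\[
v(\rho^{-1}Z)=\sum_{j=0}^m\frac{a_j}{(j+1)!\,(m-j)!}\le\chi\,v(Z)\,e^{m/\chi}\le 5\chi\,v(Z).\qed
\]

\begin{lemma}\label{lem: glue}
Let $Y_1,Y_2,Z$ be loci with $\dim Z=\dim Y_1+\dim Y_2+1$. Suppose that gluing $e$ markings of the first factor to $e$ markings of the second maps $Y_1\times Y_2$ into $Z$, and that at least one marking is left over. Then
\[
v(Z)\ge\frac{v(Y_1)\,v(Y_2)}{20\,e!\,\dim Z}.
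\]
\end{lemma}
\pf Let $\delta$ be the total boundary class and $\psi=\sum\psi_i$. We claim that $\delta\le20\kappa$ on every complete curve meeting $M_{g,n}$. On the total space of the corresponding family of pointed curves, $\omega+\frac23\sum\sigma_i$ is nef, by semipositivity for weighted stable curves \cite[Section 2]{Fed}. Its square is $\kappa-\psi/9$, so $\psi\le9\kappa$. We also have $\lambda\le\kappa$. By \eqref{eqn: forget}, this follows from the slope inequality $\kappa\ge(4-\frac4g)\lambda$ on $\M_g$ \cite{CH} and from $\kappa=\lambda$ on $\M_{1,1}$. Mumford's formula $\delta=12\lambda+\psi-\kappa$ proves the claim.

Let $m=\dim Z$. Since $\kappa$ is ample, the claim gives
\[
20\int_Z\kappa^m\ge\int_Z\delta\,\kappa^{m-1}.
\]
The image of $Y_1\times Y_2$ is a union of components of $Z\cap\delta$. The gluing map has degree at most $e!$ over it, this being the number of automorphisms of the dual graph. Finally,
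\[
\int_{Y_1\times Y_2}\kappa^{m-1}=(m-1)!\,v(Y_1)v(Y_2).\qed
\]

\section{Volumes of Hurwitz loci}

Fix $d\ge3$, an integer $M\ge4$, and distinct points $x_1,\dots,x_M\in\P^1$ which include $0$, $1$, and $\infty$. Let $X_{g,i}$ parameterize the following data:
\begin{enumerate}
\item[(i)] a cover $f:\Sigma\to\P^1$ in $H_{g,d}$, unbranched over the points $x_a$,
\item[(ii)] an ordering of each fiber $f^{-1}(x_a)$,
\item[(iii)] pairs of points $p_j\ne q_j$ with $f(p_j)=f(q_j)=y_j$ for $1\le j\le i$, where the $y_j$ are distinct from each other, from the $x_a$, and from the branch points.
\end{enumerate}

The space $X_{g,i}$ is a smooth variety of dimension $b+i$. It is irreducible: $H_{g,d}$ is irreducible, every $f$ has monodromy group $S_d$, and the branch points can be moved around each $x_a$ and $y_j$ independently. A function is determined by its fibers over $0$, $1$, and $\infty$, so $X_{g,i}$ maps injectively to $M_{g,dM+2i}$. We write $v(X_{g,i})$ for the volume of the closure of the image.

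Let $L$ be a line bundle on $\M_{g,dM+2i}$. We denote by $\Gamma(X_{g,i},L)$ the space of sections over $X_{g,i}$ which are bounded in a continuous metric on $L$. These are the sections which extend over any normal compactification mapping to $\M_{g,dM+2i}$. One such compactification is the normalized space $\overline X_{g,i}$ of admissible covers \cite{HM,ACV}.

\begin{lemma}\label{lem: forms}
Let $\alpha\in H^0(\P^1,\omega(\sum x_a))$. Let $p$ be one of the points $p_j,q_j$, or an additional free marking. Then $(f^*\alpha)(p)$ is a bounded section of $\psi_p$.
\end{lemma}
\pf It suffices to check along a one-parameter degeneration, which after base change extends to a family of admissible covers. The form $\alpha$ pulls back to a section of $\omega(\sum x_a)$ on the targets. Hence $f^*\alpha$ is a section of $\omega(\sum f^{-1}(x_a))$ on the sources. The space of such sections is the same on all nodal models in which the markings are disjoint smooth points. So $f^*\alpha$ is regular at $p$ on the stable model. \qed

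\medskip
In particular, $\theta_p=(df/f)(p)$ is a nonzero bounded section of $\psi_p$.

\begin{prop}\label{prop: pairs}
We have
\[
v(X_{g,i+1})\le \frac{C\,(2g+dM+2i)^2}{M}\,v(X_{g,i}).
\]
\end{prop}
\pf Let $W$ be obtained from $X_{g,i}$ by adding two free markings $p$ and $q$. Lemma \ref{lem: curve} gives
\[
v(W)\le 25\,(2g+dM+2i)^2\,v(X_{g,i}).
\]
Choose a normal compactification of $W$ which maps to the moduli space of stable curves and on which $f(p)$ and $f(q)$ are morphisms to $\P^1$. Let $F_p$ and $F_q$ be the pull-backs of $\O(1)$.

The forms $\alpha$ of Lemma \ref{lem: forms} generate a line bundle of degree $M-2$ on $\P^1$. The Lemma therefore shows that $\psi_p-(M-2)F_p$ is effective, and likewise for $q$. The closure of $X_{g,i+1}$ is a component of the divisor $f(p)=f(q)$, which has class $F_p+F_q$. With $m=\dim W$, we obtain
\[
v(X_{g,i+1})\le\frac1{(M-2)\,(m-1)!}\int_W(\psi_p+\psi_q)\,\kappa^{m-1}.
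\]
By \eqref{eqn: trace}, the right side is at most $C\,v(W)/M$. \qed

\begin{prop}\label{prop: growth}
Let $\gamma$ be a power of $2$, let $k=\gamma+d-1$, and let $b'=\dim X_{g+k,0}$. Then
\[
v(X_{g+k,0})\ \ge\ \frac{(d^2/6400)^{\gamma}}{(20\,b'\,d!)^3}\ v(X_{g,0}).
\]
\end{prop}
\pf For ordered partitions $\nu,\nu'$ of $d$, let $R_\gamma(\nu,\nu')$ be the closure of the set of smooth pointed curves of genus $\gamma$ which carry a function with zeros of orders $\nu$ and poles of orders $\nu'$ at the markings, and with simple branching elsewhere. This is a locus of dimension $2\gamma-3+\ell(\nu)+\ell(\nu')$.

Admissible covers can be smoothed \cite{HM}. Gluing along a common fiber therefore gives maps
\begin{align}
R_{\gamma_1}(\nu,(d))\times R_{\gamma_2}((d),\nu')&\longrightarrow R_{\gamma_1+\gamma_2}(\nu,\nu'),\label{eqn: glue1}\\
X_{g,0}\times R_\gamma(1^d,1^d)&\longrightarrow \text{closure of }X_{g+k,0}.\label{eqn: glue2}
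\end{align}
In \eqref{eqn: glue2}, the zeros on the second curve are attached to $f^{-1}(\infty)$, and its poles become the new fiber over $\infty$. Both maps satisfy the hypotheses of Lemma \ref{lem: glue}, with $e=1$ and $e=d$ respectively.

Let $u_\gamma=v(R_\gamma((d),(d)))$. The locus $R_1((d),(d))$ contains the modular curve of triples $(\Sigma,p,q)$ with $p-q$ of exact order $d$. Indeed, the two remaining branch points of the associated function are generically distinct, since there are only finitely many degree $d$ covers with three branch points. The modular curve has degree at least $6d^2/\pi^2$ over $\M_{1,1}$, where $\lambda$ has degree $1/24$. Since $\kappa\ge\lambda$, we find $u_1\ge d^2/40$.

By \eqref{eqn: glue1}, $u_{2\gamma}\ge u_\gamma^2/(80\gamma)$. So $w_\gamma=u_\gamma/(160\gamma)$ satisfies $w_{2\gamma}\ge w_\gamma^2$, and
\[
u_\gamma\ge (d^2/6400)^\gamma
\]
for every power $\gamma$ of 2.

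The loci $R_0(1^d,(d))$ and $R_0((d),1^d)$ equal $\M_{0,d+1}$. Their volume is at least $1/d!$ because $\kappa$ is an ample integral class. Attaching one at each end by \eqref{eqn: glue1} gives
\[
v(R_\gamma(1^d,1^d))\ge\frac{u_\gamma}{(20\,b'\,d!)^2}.
\]
Now apply Lemma \ref{lem: glue} to \eqref{eqn: glue2}. \qed

\section{Sections vanishing on the nodal covers}

\subsection{Leading coefficients}
Consider a point of $X_{g,i+1}$ whose last pair $p,q$ lies over $y$. Let $z$ be a coordinate on a small disc centered at $y$. It induces coordinates $u$ and $v$ at $p$ and $q$. Replace the two sheets through $p$ and $q$ by the double cover
\begin{equation}\label{eqn: plumb}
\{uv=t\}\longrightarrow\text{disc},\qquad z=u+v,
\end{equation}
which is branched at $z=\pm2\sqrt t$. We call this operation \emph{plumbing}. For small $t\ne0$, the resulting covers fill an open subset of $X_{g+1,i}$. The map to the moduli space of stable curves extends to $t=0$ as the gluing map.

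Let $L$ be an integral combination of $\kappa$ and $\psi$ classes, and let $s\in\Gamma(X_{g+1,i},L)$ be nonzero. In the plumbing family,
\[
s=t^a\sigma_0+O(t^{a+1}),\qquad \sigma_0\not\equiv0.
\]
The integer $a=\ord(s)\ge0$ is independent of all choices, since $X_{g,i+1}$ is connected. The square of the difference of the two new branch points is $16t$. Hence
\[
\sigma=\sigma_0\,(du\,dv)^a
\]
does not depend on $z$. It is a holomorphic section of $L+a(\psi_p+\psi_q)$ over $X_{g,i+1}$. It may have poles on the boundary, and the next Lemma controls them.

\begin{lemma}\label{lem: leading}
The section $s'=\sigma\,(\theta_p\theta_q)^{3a}$ lies in
\[
\Gamma\big(X_{g,i+1},\,L+4a(\psi_p+\psi_q)\big).
\]
If $g\ge1$, then $\ord(s')\ge a$.
\end{lemma}
\pf We must show that $s'$ is regular near a general point of each boundary divisor of $\overline X_{g,i+1}$. There the target consists of the original $\P^1$ and one bubble, which contains at most one of the $x_a$. Let $\tau$ be the smoothing parameter of the node of the target. We measure orders of vanishing in powers of $\tau$.

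Choose a fiberwise coordinate $z$ at $y$ on the family of nodal targets, and plumb the family of admissible covers. The result is a family of prestable pointed curves, so it maps holomorphically to the moduli space of stable curves. The bounded section $s$ extends over this family and is divisible by $t^a$. Thus $\sigma_0$ is regular.

It remains to compare $du$ and $dv$ with generators of $\psi_p$ and $\psi_q$. Since $M\ge4$, each component over the original $\P^1$ has at least three markings and survives stabilization. So the component containing $p$ is contracted exactly when it lies over the bubble, is rational, and has a single node and no other marking. If it has degree $e$, its node has smoothing parameter $\tau^{1/e}$. Put $c_p=1/e$ in this case and $c_p=0$ otherwise. Then $du$, as a section of $\psi_p$, has order $-c_p$. Define $c_q$ in the same way. There are three cases.
\begin{enumerate}
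\item[(i)] If $c_p=c_q=0$, then $\sigma$ is regular, and so is $s'$ by Lemma \ref{lem: forms}.

\item[(ii)] If $0<c_p+c_q<2$, then $c_p+c_q\le3/2$. The point $y$ lies on the bubble and no $x_a$ does. Therefore $\theta_p$ is a unit times $\tau\,du$ and has order $1-c_p$. Likewise $\theta_q$ has order $1-c_q$. The order of $s'$ is at least
\[
-a(c_p+c_q)+3a(2-c_p-c_q)\ge0.
\]

\item[(iii)] If $c_p=c_q=1$, contract the two components containing $p$ and $q$ before plumbing. In the contracted family, the sheets through $p$ and $q$ map isomorphically to a fixed disc in the original $\P^1$ and carry no other marking. We may plumb these two sheets using a coordinate on that disc, whatever happens on the other sheets. As before, we obtain a family of prestable curves with general member in $X_{g+1,i}$, so the new coefficient $\sigma_0$ is regular. The new $du$ and $dv$ generate $\psi_p$ and $\psi_q$. Hence $\sigma$ and $s'$ are regular.
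\end{enumerate}

For the last assertion, plumb the last two pairs of a point of $X_{g-1,i+2}$ with parameters $t$ and $t'$. The section $s$ vanishes to order $a$ along both $t=0$ and $t'=0$, so it is divisible by $(tt')^a$. Its leading coefficient in $t$ is then divisible by $(t')^a$. \qed

\subsection{The count}
Let $d,g,\varepsilon$ be as in Theorem \ref{thm: main}. Let $\gamma$ be the power of 2 with $\varepsilon g\le\gamma<2\varepsilon g$, and set
\[
k=\gamma+d-1,\qquad M=\lceil\varepsilon g/d\rceil .
\]
For large $d$, we have $M\ge4$ and
\begin{equation}\label{eqn: sizes}
d\log d\le \varepsilon g\le k\le3\varepsilon g,\qquad \varepsilon g\le dM\le2\varepsilon g .
\end{equation}
On $X_{g,k}$, let $\Psi=\sum_{j=1}^k(\psi_{p_j}+\psi_{q_j})$.

\begin{prop}\label{prop: section}
There is an absolute constant $c_0>0$ for which the following holds when $d$ is large. Let $N=\lceil c_0(\log d)^2\rceil$. There are integers $m\ge1$ and $a\ge Nm$ and a nonzero section
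\[
s\in\Gamma(X_{g,k},\,m\kappa+4a\Psi)
\]
with $\ord(s)\ge a$.
\end{prop}
\pf Filter $\Gamma(X_{g+k,0},m\kappa)$ by $\ord$. By Lemma \ref{lem: leading}, the graded piece of order $a_1$ embeds in a space of bounded sections over $X_{g+k-1,1}$. Every nonzero element of its image has order at least $a_1$. Filter the image in the same way, and repeat. After $k$ steps, we obtain subspaces
\[
V_{a_1,\dots,a_k}\subset\Gamma\Big(X_{g,k},\ m\kappa+4\sum_{j=1}^k a_j(\psi_{p_j}+\psi_{q_j})\Big),
\]
indexed by sequences $0\le a_1\le\dots\le a_k$. Their dimensions add up to that of $\Gamma(X_{g+k,0},m\kappa)$, and their nonzero elements have order at least $a_k$.

Multiplication by powers of the $\theta_{p_j}\theta_{q_j}$ raises the coefficients of the $\psi$ classes without lowering the order. So the Proposition holds if some $V_{a_1,\dots,a_k}$ with $a_k\ge Nm$ is nonzero.

Suppose this happens for no $m$. Each remaining subspace embeds in $\Gamma(X_{g,k},m(\kappa+4N\Psi))$, and there are $(1+o(1))(Nm)^k/k!$ remaining sequences. Since $\dim X_{g+k,0}=\dim X_{g,k}+k$, asymptotic Riemann-Roch for nef classes gives
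\[
v(X_{g+k,0})\le\frac{N^k}{k!}\ v(X_{g,k},\kappa+4N\Psi).
\]
Apply Theorem \ref{thm: sinh} once and Proposition \ref{prop: pairs} $k$ times. By \eqref{eqn: sizes},
\[
v(X_{g+k,0})\le\Big(Ce^{C\sqrt N}\,\frac{g^2}{kM}\Big)^kv(X_{g,0})\le\Big(Ce^{C\sqrt N}d^{5/3}\Big)^kv(X_{g,0}),
\]
because $g^2/(kM)\le d/\varepsilon^2\le d^{5/3}$.

We now take the $k$-th root of the factor in Proposition \ref{prop: growth}. By \eqref{eqn: sizes},
\[
\gamma/k\ge1-1/\log d,\qquad (d!)^{1/k}\le e,\qquad b'\le10g\le10k^{4/3}.
\]
Therefore
\[
v(X_{g+k,0})\ge(c\,d^2)^k\,v(X_{g,0}).
\]
Since $v(X_{g,0})>0$, the two estimates give $d^{1/3}\le Ce^{C\sqrt N}$. This is false if $c_0$ is small and $d$ is large. \qed

\section{Restricting to a family}

\subsection{Proof of Theorem \ref{thm: main}}
Let $s$ be the section of Proposition \ref{prop: section}. The map
\[
X_{g,k}\to H_{g,d}\times(\P^1)^k
\]
is quasi-finite and dominant, so the zeros of $s$ map into a proper closed subset $T$. Let $U$ be the set of covers $f$ for which $(\varphi\circ f,y_1,\dots,y_k)\notin T$ for general $\varphi\in PGL_2$ and general $y_j$. It is open and dense.

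Take a family with a member in $U$. Compose $f$ with a general $\varphi$, which does not change $\lambda$, $h$, or $\delta_0$, and choose general points $y_1,\dots,y_k$. Let $x$ be any of the points $x_a$ or $y_j$. Then $f^{-1}(x)$ is a smooth curve which avoids the nodes of the fibers. It is finite of degree $d$ over $B$, with $h$ simple ramification points, none of them on a singular fiber. Its normal bundle is trivial, so
\[
\omega_\pi\cdot f^{-1}(x)=h.
\]

Let $B'\to B$ be the smooth complete curve, possibly disconnected, which generically parameterizes orderings of all $M+k$ of these fibers. Let $D$ be its degree. Over $B'$, each $f^{-1}(x)$ splits into $d$ sections, which are permuted by an action of $S_d$. For each such section $p$,
\[
-p^2=\omega\cdot p=Dh/d .
\]
Since $p\cdot f^{-1}(x)=0$, the total intersection of $p$ with the other sections is also $Dh/d$.

Mark all the sections over the $x_a$ and the first two over each $y_j$. There are $n=dM+2k\le8\varepsilon g$ markings. The generic points of $B'$ then map to $X_{g,k}$, and $s$ does not vanish identically on any component. Blowing up to separate the markings lowers $p^2$ by at most $Dh/d$, and stabilizing cannot lower it. Using \eqref{eqn: forget} and $\kappa=12\lambda-\delta$ on $\M_g$, we find
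\begin{equation}\label{eqn: degrees}
\deg_{B'}\psi_p\le\frac{2Dh}{d},\qquad \deg_{B'}\kappa\le12D\lambda+\frac{2nDh}{d}.
\end{equation}

Next, consider a singular fiber on which $f$ is finite. Its markings are distinct unramified points, and the marked curve is stable. The deformation space of a finite map from a nodal curve to $\P^1$ is the product of the deformation spaces of its germs at the nodes and ramification points, see \cite[Section 4]{Vakil}. At a node, the versal family is
\[
uv=t,\qquad f=u^e+v^{e'}+\text{lower powers of $u$ and $v$}.
\]
So the deformation space, with the $y_j$ allowed to vary, is smooth, and the smoothing parameters $t$ of the nodes form part of a coordinate system.

The general point of this space lies in $X_{g,k}$, so $s$ extends over it. If a node is nonseparating, the general point of its divisor $t=0$ is obtained by gluing the last pair of a point of $X_{g-1,k+1}$. Thus $s$ is divisible by $\prod t^a$, the product running over the nonseparating nodes.

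It follows that $s$ has at least $aD\delta_0$ zeros on $B'$. By \eqref{eqn: degrees},
\[
a\,\delta_0\le m\Big(12\lambda+\frac{2nh}{d}\Big)+\frac{16\,akh}{d}.
\]
Since $a\ge Nm\ge m$, $n\le8\varepsilon g$, and $k\le3\varepsilon g$, we conclude
\[
\delta_0\le\frac{12}{N}\,\lambda+64\,\varepsilon\,\frac{gh}{d}.\qed
\]

\subsection{Proof of the Corollaries}
Let $\omega'$ be the pull-back to $S$ of the dualizing sheaf of the stable model. Let $F$ and $F'$ be the fiber classes of $\pi$ and $f$. Then
\[
F^2=F'^2=0,\qquad F\cdot F'=d,\qquad\omega'\cdot F=2g-2,\qquad \omega'\cdot F'\le h,
\]
the last because $\omega_\pi-\omega'$ is effective. The Hodge index theorem gives
\[
\lambda\le(\omega')^2\le 2(2g-2)h/d\le 4gh/d.
\]
Corollary \ref{cor: collisions} follows by taking $\varepsilon=(\log d)^{-2}$ in Theorem \ref{thm: main}.

For Corollary \ref{cor: slope}, take $\varepsilon=d^{-1/3}$. Part (i) is immediate. In part (ii), $2c_1(E)$ is the class of the branch curve, so $c_1(E)^2=bh/2$. The Hodge bundle is the direct image of $E\otimes\omega_{\P^1}$, and Grothendieck-Riemann-Roch gives $\lambda=\operatorname{ch}_2(E)-h/2$. Hence
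\[
\lambda+\mu=\frac{c_1(E)^2}{2(d-1)}-\frac h2=\frac{gh}{2(d-1)}.
\]
The second term in Theorem \ref{thm: main} is therefore at most $128\,d^{-1/3}(\lambda+\mu)$. \qed

\appendix
\section{Cotangent classes on subvarieties}

\subsection{}
We prove Theorem \ref{thm: sinh}. Nothing from Sections 2--5 is used.

A point of $M_{g,n}$ is a complete hyperbolic surface $\Sigma=G\backslash\mathbb{H}$ with $n$ cusps. Tangent vectors are harmonic Beltrami differentials $\beta=\overline\phi/ds^2$, where $\phi$ is a holomorphic quadratic differential with at most simple poles at the cusps. Put the $i$-th cusp at $\infty$ with width 1, and let
\[
E_i(z)=\sum_{A\in G_\infty\backslash G}(\operatorname{Im}Az)^2
\]
be its Eisenstein series. The Weil-Petersson and Takhtajan-Zograf \cite{TZ} metrics are
\[
\|\beta\|^2=\int_\Sigma|\beta|^2\,dA,\qquad \|\beta\|_i^2=\int_\Sigma|\beta|^2E_i\,dA .
\]

We use the following known result. The line bundles $\kappa$ and $\psi_i$ carry Hermitian metrics whose Chern forms on $M_{g,n}$ are the K\"ahler forms of $\|\cdot\|^2$ and $\|\cdot\|_i^2$, multiplied by positive constants independent of $g$ and $n$ \cite{W1,W2}. These Hermitian metrics extend continuously over $\M_{g,n}$ \cite[Section 4]{Freixas}.

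\subsection{}
Let $\ell_1\ge\ell_2\ge\cdots$ be the eigenvalues of $\|\cdot\|_i^2$ with respect to $\|\cdot\|^2$.

\begin{prop}\label{prop: eigen}
We have $\ell_j\le C/j^2$, with $C$ independent of $g$, $n$, and $\Sigma$.
\end{prop}
\pf Write $E=E_i$. The function $E$ is subharmonic, and it is bounded in every cusp except the $i$-th. Term by term, it satisfies
\begin{equation}\label{eqn: harnack}
E(z)\le e^{2\operatorname{dist}(z,z')}E(z').
\end{equation}
For $J>0$, unfolding gives
\[
\int_\Sigma\min(1,J^2E)\,dA\le\int_0^\infty\min(1,J^2y^2)\,\frac{dy}{y^2}=2J.
\]
Consequently, for all $\xi>0$,
\begin{equation}\label{eqn: area}
\operatorname{area}\{E\ge\xi\}\le2\,\xi^{-1/2}.
\end{equation}

\smallskip
\emph{Step 1. A covering of $\Sigma$.} Around each cusp and each simple closed geodesic of length $l<1/2$, use a coordinate $w=x+iy$, with $x$ taken modulo 1, in which
\[
ds=\frac{|dw|}{r(y)},\qquad r(y)=y\quad\text{or}\quad r(y)=\frac{\sin(ly)}{l}.
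\]
In both cases $r$ is 1-Lipschitz. Define a \emph{thin piece} $P=\{r\ge2\}$ and its enlargement $P^*=\{r\ge1\}$. By the collar theorem \cite{Buser}, the regions $P^*$ are embedded and disjoint. Moreover, the closure $K$ of the complement of the thin pieces has injectivity radius at least $10r_0$, for an absolute constant $0<r_0<1/10$.

Choose a maximal $r_0$-separated subset of $K$. Around each of its points $z_P$, define a \emph{thick piece} $P$ and its enlargement $P^*$ to be the balls of radii $r_0$ and $2r_0$. The pieces cover $\Sigma$, and each point lies in at most $C$ enlargements.

For a thin piece, let $z_P$ be a point of $\partial P$ where $E$ is largest. For every piece, put $\xi_P=E(z_P)$. The balls of radius $r_0/2$ about the points $z_P$ overlap at most $C$ times. By \eqref{eqn: harnack} and \eqref{eqn: area},
\begin{equation}\label{eqn: count}
\#\{P:\ \xi_P\ge\xi\}\le C\,\xi^{-1/2}.
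\end{equation}
In particular, $\xi_P\le C$ for all $P$. On the $i$-th cusp, \eqref{eqn: harnack} gives $E\le r^2\xi_P$. On every other piece, $E\le C\xi_P$, by \eqref{eqn: harnack} for thick pieces and by the maximum principle for thin ones.

\smallskip
\emph{Step 2. A local estimate.} We claim that for each piece $P$ and integer $p\ge0$, at most $Cp$ linear conditions on $\phi$ ensure
\begin{equation}\label{eqn: local}
\int_P|\beta|^2E\,dA\le C\,4^{-p}\,\xi_P\int_{P^*}|\beta|^2\,dA .
\end{equation}

On a thick piece, expand $\phi$ in a Taylor series in a Poincar\'e disc coordinate centered at $z_P$. The monomials are orthogonal on both $P$ and $P^*$. The ratio of their norms on the two balls decays geometrically with the degree. So it suffices to make the first $Cp$ coefficients vanish.

On a thin piece, write $\phi=\sum_j\phi_je^{2\pi ijw}dw^2$. Only $j\ge1$ occurs in a cusp. The terms are again orthogonal, and $|\beta|^2dA$ has weight $r^2$ with respect to $dx\,dy$. Let $y_0$ be the least value of $y$ on $P$, so that $r(y_0)=2$ and $[y_0-1,y_0]$ lies in $P^*$. For $j\ge1$,
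\begin{align*}
\int_Pe^{-4\pi jy}r^4\,dy&\le e^{-4\pi jy_0}\int_0^\infty e^{-4\pi s}(2+s)^4\,ds,\\
\int_{P^*}e^{-4\pi jy}r^2\,dy&\ge\int_{y_0-1}^{y_0-1/2}e^{-4\pi jy}\,dy\ \ge\ \tfrac12\,e^{2\pi j}e^{-4\pi jy_0}.
\end{align*}
The ratio is at most $Ce^{-2\pi j}$. Negative $j$ in a collar are treated symmetrically. Thus \eqref{eqn: local} holds if $\phi_j=0$ for $|j|<p$. When $p=0$, the constant term in a collar causes no difficulty, since $E\le\xi_P$ there.

\smallskip
\emph{Step 3. Conclusion.} Taking $p=0$ on every piece and summing gives $\ell_1\le C$.

Now let $J\ge1$. For each piece, let $p(P)\ge0$ be the least integer with $\xi_P\le4^{p(P)}J^{-2}$. By \eqref{eqn: count}, for each $p\ge1$ at most $CJ2^{-p}$ pieces have $p(P)=p$. Impose the conditions of Step 2 on all pieces. Their total number is at most
\[
\sum_{p\ge1}Cp\cdot CJ2^{-p}\le CJ.
\]
On the resulting subspace, summing \eqref{eqn: local} gives $\|\beta\|_i^2\le CJ^{-2}\|\beta\|^2$. The Proposition follows from the min-max principle. \qed

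\subsection{}
Let $Z$ be as in Theorem \ref{thm: sinh}. Pull the metrics on $\kappa$ and $\psi_i$ back to a smooth projective variety which is generically finite over $Z$. Their local potentials are continuous, and plurisubharmonic off the boundary, hence plurisubharmonic everywhere. Mixed Monge-Amp\`ere measures of bounded potentials put no mass on proper analytic subsets \cite{BT}. So both sides of Theorem \ref{thm: sinh} are computed by integrating Chern forms over the smooth part of $Z\cap M_{g,n}$.

At such a point, let $T_i$ be the positive semidefinite operator on the tangent space of $Z$ which expresses the Chern form of $\psi_i$ in terms of that of $\kappa$. The ratio of the two integrands is
\[
\det\Big(1+N\sum_{i\in I}T_i\Big)\le\prod_{i\in I}\det(1+NT_i).
\]
Restriction to a subspace does not increase the $j$-th eigenvalue of a Hermitian form. By Proposition \ref{prop: eigen},
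\[
\det(1+NT_i)\le\prod_{j\ge1}\Big(1+\frac{CN}{j^2}\Big)=\frac{\sinh\pi\sqrt{CN}}{\pi\sqrt{CN}}\le e^{\pi\sqrt{CN}}.
\]
Integrating over $Z$ proves Theorem \ref{thm: sinh}. \qed

\end{document}
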